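\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dqc}{\mathcal{D}_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
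\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator*{\colim}{colim}

\title{Generation from an ample divisor\\ and phantoms on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an admissible subcategory of the derived category of a smooth
projective variety is generated by the projection of a single object on any
smooth ample divisor, as soon as its orthogonal has full support. This applies
to every phantom.

On a Fano manifold, a phantom gives rise to a spherical twist of each smooth
anticanonical divisor, which acts trivially on cohomology. We prove that this
twist is never a standard autoequivalence, and that it moves every numerical
stability condition by a distance greater than one. For Fano threefolds, we
deduce restrictions on the support of a phantom, and we further restrict its
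deformations. Whether a Fano threefold can contain a phantom remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the relation between the semiorthogonal components
of the derived category $\D(X)$ of a complex Fano manifold $X$ and the derived
category of an anticanonical Calabi--Yau divisor $Y\subset X$.

We call a non-zero admissible subcategory $\A\subset\D(X)$ a
\emph{quasi-phantom} if its Hochschild homology vanishes. We impose no condition
on the Grothendieck group, so that all phantoms are included. The first examples
were found on surfaces of general type and their products
\cite{BGS13,GO13,BGKS15}. Krah \cite{Kra24} found a phantom on the blow-up of
the plane in ten general points, and this yields phantoms on Fano manifolds of
every dimension at least four, see \cite[Problem 21]{EHK26}. In the opposite
direction, Pirozhkov \cite{Pir23} proved that del Pezzo surfaces contain none.
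The case of Fano threefolds is posed as an open problem in
\cite[Problem 21]{EHK26}.

We do not settle this problem. We prove an obstruction to the existence of
quasi-phantoms which holds in every dimension, and which in dimension two
excludes them altogether. To state it, recall that the restriction functor
$\A\to\D(Y)$ is spherical \cite{Add16}, and thus defines an autoequivalence
$T_\A$ of $\D(Y)$. An autoequivalence is called \emph{standard} if it is
composed of a shift, an automorphism and the tensor product with a line bundle.

\begin{theorem}[Theorem \ref{thm:twist} and Corollary \ref{cor:stability}]
\label{introthm:twist}
Let $X$ be a Fano manifold of dimension at least two, $Y\subset X$ a smooth
anticanonical divisor and $\A\subset\D(X)$ a quasi-phantom.
\begin{enumerate}[i)]
\item The twist $T_\A$ acts as the identity on $H^*(Y,\mathbb{C})$, but it is
not standard.
\item There exist $y\in Y$ and $r\geq1$ such that $T_\A^r(\OO_y)$ has a non-zero
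cohomology sheaf in a degree greater than $-2r$.
\item For every numerical stability condition on $\D(Y)$, there exists a
semistable object $E$ with $\phi^-(T_\A^{-1}E)<\phi(E)-1$.
\end{enumerate}
\end{theorem}

The generation result on which the proof rests is described in Section
\ref{subsec:intro_gen}. In Section \ref{subsec:intro_three}, we state the
consequences for threefolds and explain what is left open.

\subsection{Generation from an ample divisor}\label{subsec:intro_gen}

The objects supported on a divisor never generate $\D(X)$. Their projections do
however generate most semiorthogonal components.

\begin{theorem}[Theorem \ref{thm:generation}]\label{introthm:generation}
Let $X$ be a smooth projective variety, $Y\subset X$ a smooth ample divisor and
$\A\subset\D(X)$ an admissible subcategory. Suppose that ${}^\perp\A$ contains
an object with support $X$. Then the left adjoint of the restriction functor
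$\A\to\D(Y)$ maps every classical generator of $\D(Y)$ to a classical generator
of $\A$.
\end{theorem}

It is clear that no non-zero object of $\A$ with support of positive dimension
restricts to zero on $Y$. Theorem \ref{introthm:generation} says that
restriction is conservative on the whole $\Ind$-completion of $\A$. We use this
in two ways. Firstly, the natural transformation of $\A$ defined by the equation
of $Y$ is nilpotent. Secondly, one can construct objects of $\A$ by infinite
procedures, and then check their compactness on $Y$. These lead to parts ii) and
iii) of Theorem \ref{introthm:twist}, respectively.

\medskip
\noindent{\bf Relation with earlier work}

The idea of studying an admissible subcategory through its twist on an
anticanonical divisor is that of Pirozhkov \cite{Pir23}, and builds on
Addington's result \cite{Add16}. It was applied to further rational surfaces by
Borisov--Kemboi \cite{BK24}. In these works, $Y$ is a curve. For Fano threefolds
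of Picard rank one with a full exceptional collection, Nordskova--Van den Bergh
\cite{NVdB24} study exceptional collections through the spherical twists on an
anticanonical K3 surface.

The telescope in Section \ref{subsec:nilpotence} is the localization along the
natural transformation given by a divisor, familiar from Seidel's work on
Lefschetz fibrations \cite{Sei09}. The way in which we induce a t-structure in
Section \ref{subsec:tstructure} is due to Polishchuk \cite{Pol07}.

\subsection{Fano threefolds}\label{subsec:intro_three}

Every Fano threefold has a smooth anticanonical divisor \cite{Sho79}, which is a
K3 surface. The support $\Supp\A$ is the union of the supports of the objects of
$\A$.

\begin{theorem}[Theorem \ref{thm:support}, Corollary \ref{cor:fullsupport} and
Proposition \ref{prop:rigid}]
Let $X$ be a Fano threefold and $\A\subset\D(X)$ a quasi-phantom.
\begin{enumerate}[i)]
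\item If $\Supp\A\neq X$, then its intersection with a general anticanonical K3
surface contains a smooth rational curve.
\item If $|-K_X|$ has no base points and every effective divisor on $X$ is nef,
then $\Supp\A=X$.
\item If $X$ is a complete intersection in a projective space, then the
restriction map $H^1(X,\mathcal{T}_X)\to\HH^2(\A)$ vanishes.
\end{enumerate}
\end{theorem}

On an elliptic curve, every autoequivalence acting trivially on cohomology is
standard. This is why Theorem \ref{introthm:twist} is conclusive for surfaces.
On a K3 surface, there are further such autoequivalences. In Picard rank one,
they form the product of the group of even shifts with a free group generated by
squares of spherical twists \cite{BB17}. Theorem \ref{introthm:twist} shows that
the component of $T_\A$ in this free group is non-trivial, and it restricts that
component further. It does not exclude all words in the generators.

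\section{Categorical preliminaries}

All varieties are smooth, projective and defined over $\mathbb{C}$, unless
stated otherwise, and $X$ is always connected. All categories are
$\mathbb{C}$-linear stable $\infty$-categories, all functors are exact and
linear, and we use the cohomological grading convention.

\subsection{Generators and smoothness}

We write $\D(X)$ for the category of perfect complexes on $X$, and
$\Dqc(X)=\Ind\D(X)$. A functor between small categories and its colimit
preserving extension to the $\Ind$-completions are denoted by the same symbol.
This extension preserves adjunctions and fully faithfulness.

For two functors $\Phi,\Psi$, we denote by $\Hom^m(\Phi,\Psi)$ the vector space
of homotopy classes of natural transformations $\Phi\to\Psi[m]$. The passage to
Fourier--Mukai kernels is an equivalence
\begin{equation}\label{eq:kernels}
\Fun(\D(Y),\D(Y))\simeq\D(Y\times Y)\,,
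\end{equation}
see \cite{Toe07}. An object of a small idempotent complete category is a
\emph{classical generator} if it lies in no proper thick subcategory. The
category $\D(Y)$ admits one \cite{BVdB03}.

We will use the following known results.

\begin{lemma}\label{lem:facts}~
\begin{enumerate}[(1)]
\item An object $G$ of a small idempotent complete category $\C$ is a classical
generator if and only if every $M\in\Ind\C$ with $\Hom^*(G,M)=0$ is zero.
\item A perfect complex on a noetherian affine scheme $U$ whose support is $U$
is a classical generator of the category of perfect complexes on $U$.
\item Every admissible subcategory $\A\subset\D(X)$ is smooth, meaning that the
identity is a compact object in the category of colimit preserving endofunctors
of $\Ind\A$.
\item Let $G$ be a classical generator of such an $\A$. If $M\in\Ind\A$ and
$\Hom^*(G,M)$ has finite total dimension, then $M\in\A$.
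\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the theorem of Ravenel and Neeman, see \cite[Section 2.1]{BVdB03}.
Part (2) is a case of the classification of thick subcategories by Hopkins and
Neeman \cite{Nee92}. For (3), see \cite{LS14}. Part (4) says that pseudo-perfect
modules over a smooth dg algebra are perfect, see \cite[Lem.~2.8]{TV07}.
\end{proof}

\subsection{Recollections on quasi-phantoms}

Let $\iota\colon\A\hookrightarrow\D(X)$ be an admissible subcategory, with
adjoints $\iota^L\dashv\iota\dashv\iota^R$. The kernel of $\iota^L$ is the left
orthogonal ${}^\perp\A$. If $n=\dim X$, the Serre functor of $\A$ is
\[ S_\A\simeq\iota^R\circ(-\otimes\omega_X[n])\circ\iota\,.\]
The Hochschild homology $\HH_*(\A)$ is isomorphic to $\Hom^*(\id_\A,S_\A)$, and
the functor $\iota\iota^L$ acts on $\HH_*(X)$ as a projector with image
$\HH_*(\A)$, see \cite{Kuz09}. The support of $\A$ is the support of any
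classical generator of $\A$, and is thus closed.

\begin{lemma}\label{lem:phantom}
Let $\A\subset\D(X)$ be a quasi-phantom.
\begin{enumerate}[(1)]
\item The functor $\iota\iota^L$ acts as zero on $H^*(X,\mathbb{C})$.
\item Every object of $\A$ has vanishing Chern character.
\item The category ${}^\perp\A$ contains an object with support $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an isomorphism $\HH_*(X)\simeq H^*(X,\mathbb{C})$ which intertwines the
actions of Fourier--Mukai functors \cite[Thm.~1.2]{MS09}. This shows (1). For
$a\in\A$, we have $\iota\iota^L(a)\simeq a$, so that the Mukai vector of $a$
vanishes by (1). This shows (2). The fiber of the unit
$\OO_X\to\iota\iota^L(\OO_X)$ lies in ${}^\perp\A$. It has rank one by (2), and
hence has support $X$.
\end{proof}

We will also need the following criterion, see
\cite[Cor.~5.23, Cor.~6.14]{Huy06}.

\begin{lemma}\label{lem:standard}
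Let $Y$ be connected. An autoequivalence of $\D(Y)$ which maps each skyscraper
sheaf $\OO_y$ to a shift of a skyscraper sheaf is standard.
\end{lemma}

\section{Admissible subcategories and ample divisors}\label{sec:generation}

Throughout this section, we fix a smooth ample divisor
$i\colon Y\hookrightarrow X$ and an admissible subcategory
$\iota\colon\A\hookrightarrow\D(X)$. We assume that ${}^\perp\A$ contains an
object $b$ with support $X$. No assumption is made on the canonical bundle of
$X$.

The functor $i^*\colon\D(X)\to\D(Y)$ has the left adjoint
$i_!=i_*(-\otimes\OO_Y(Y))[-1]$. We thus have an adjunction
\[ L=\iota^L i_!\colon\D(Y)\longleftrightarrow\A\ \colon F=i^*\iota\,.\]

\subsection{Generation}

\begin{theorem}\label{thm:generation}~
\begin{enumerate}[(1)]
\item The functor $F\colon\Ind\A\to\Dqc(Y)$ is conservative.
\item If $G$ is a classical generator of $\D(Y)$, then $L(G)$ is a classical
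generator of $\A$.
\item An object $M\in\Ind\A$ lies in $\A$ if and only if $F(M)$ lies in $\D(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We consider $\Ind\A$ as a full subcategory of $\Dqc(X)$. Denote by
$j\colon U\hookrightarrow X$ the complement of $Y$, which is affine.

Let $M\in\Ind\A$ with $i^*M\simeq0$. The cofiber of the morphism $M(-Y)\to M$
defined by the equation of $Y$ is $i_*i^*M\simeq0$. This morphism and all of its
twists are thus equivalences. It follows that
\[ M\simeq\colim_m M(mY)\simeq M\otimes j_*\OO_U\simeq j_*j^*M\,.\]
The object $b$ is compact and left orthogonal to $\A$. It is therefore left
orthogonal to $\Ind\A$, and we find
\[ \Hom^*(j^*b,j^*M)\simeq\Hom^*(b,j_*j^*M)\simeq\Hom^*(b,M)=0\,.\]
The support of $j^*b$ is $U$. By parts (1) and (2) of Lemma \ref{lem:facts}, we
get $j^*M\simeq0$, and hence $M\simeq0$. This proves (1).

For every $M\in\Ind\A$, adjunction gives
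\begin{equation}\label{eq:adj}
\Hom^*(L(G),M)\simeq\Hom^*(G,F(M))\,.
\end{equation}
If this space vanishes, then $F(M)\simeq0$, and thus $M\simeq0$. Part (2) now
follows from Lemma \ref{lem:facts}.(1).

Finally, if $F(M)\in\D(Y)$, then \eqref{eq:adj} has finite total dimension since
$Y$ is proper. Part (3) thus follows from (2) and Lemma \ref{lem:facts}.(4).
\end{proof}

\subsection{Nilpotence}\label{subsec:nilpotence}

\begin{construction}\label{constr:theta}
Denote by $\eta$ and $\epsilon$ the unit and the counit of $L\dashv F$. We
define
\[ \Theta=\cof(LF\xrightarrow{\epsilon}\id_\A)\,,\qquad
   N=\cof(\id_{\D(Y)}\xrightarrow{\eta}FL)\,.\]
Precomposing the sequence defining $\Theta$ with $\Theta^m$ yields for each
$m\geq0$ a cofiber sequence
\begin{equation}\label{eq:tower}
LF\Theta^m\xrightarrow{\ \epsilon\Theta^m\ }\Theta^m
\xrightarrow{\ \theta_m\ }\Theta^{m+1}\,.
\end{equation}
\end{construction}

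\begin{lemma}\label{lem:formal}~
\begin{enumerate}[(1)]
\item The natural transformation $F\theta_m$ is zero for all $m\geq0$.
\item There are equivalences $F\Theta^m\simeq(N[1])^mF$ for all $m\geq0$.
\item For an endofunctor $\Phi$ of $\D(Y)$, we have
$\Hom^*(\Phi F,F)\simeq\Hom^*(\Phi,FL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The composite $F\xrightarrow{\eta F}FLF\xrightarrow{F\epsilon}F$ is the
identity. In particular, $F\epsilon$ admits a section, which shows (1). We
further obtain
\[ F\Theta[-1]\simeq\fib(F\epsilon)\simeq\cof(\eta F)\simeq NF\,,\]
and (2) follows by induction. For (3), note that precomposition with $F$ is left
adjoint to precomposition with $L$, the unit and counit being induced by $\eta$
and $\epsilon$.
\end{proof}

\begin{proposition}\label{prop:nilpotence}
There exists $p\geq1$ such that the composite
$\theta_{p-1}\circ\dots\circ\theta_0\colon\id_\A\to\Theta^p$ is zero.
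\end{proposition}

\begin{proof}
Let $\Theta^\infty$ be the colimit of the sequence $(\theta_m)_{m\geq0}$ in the
category of colimit preserving endofunctors of $\Ind\A$. For $M\in\Ind\A$, the
object $F\Theta^\infty(M)$ is by Lemma \ref{lem:formal}.(1) the colimit of a
sequence of zero morphisms, and thus vanishes. By Theorem
\ref{thm:generation}.(1), we have $\Theta^\infty\simeq0$. The identity functor
is compact by Lemma \ref{lem:facts}.(3), so that
\[ \colim_m\Hom^0(\id_\A,\Theta^m)\simeq\Hom^0(\id_\A,\Theta^\infty)=0\,.\]
The identity of $\id_\A$ therefore vanishes at a finite stage of this colimit.
\end{proof}

\begin{proposition}\label{prop:negative}
Suppose that $\A\neq0$ and that $N$ is an autoequivalence, and let $\Psi$ be the
inverse of $N[1]$. Then there exist $r\geq1$ and $e\in\{1,2\}$ with
$\Hom^{-e}(\Psi^r,\id_{\D(Y)})\neq0$.
\end{proposition}

\begin{proof}
Suppose that all these spaces vanish. Since $N\simeq\Psi^{-1}[-1]$, we have
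\[ \Hom^{-1}(\Psi^r,N)\simeq\Hom^{-2}(\Psi^{r+1},\id)=0 \]
for all $r\geq1$. The cofiber sequence $\id\to FL\to N$ thus shows that
\begin{equation}\label{eq:vanishing}
\Hom^{-1}(\Psi^r,FL)=0\quad\text{for all }r\geq1\,.
\end{equation}

Choose $p$ as in Proposition \ref{prop:nilpotence} and let $0\leq m<p$. Applying
$\Hom^*(-,\Theta^p)$ to \eqref{eq:tower} gives an exact sequence
\[ \Hom^{-1}(LF\Theta^m,\Theta^p)\longrightarrow\Hom^0(\Theta^{m+1},\Theta^p)
\xrightarrow{\ -\circ\theta_m\ }\Hom^0(\Theta^m,\Theta^p)\,.\]
Using the adjunction $L\dashv F$ and Lemma \ref{lem:formal}, we compute its
first term:
\begin{align*}
\Hom^{-1}(LF\Theta^m,\Theta^p)&\simeq\Hom^{-1}(F\Theta^m,F\Theta^p)\\
&\simeq\Hom^{-1}(\Psi^{-m}F,\Psi^{-p}F)\\
&\simeq\Hom^{-1}(\Psi^{p-m}F,F)\\
&\simeq\Hom^{-1}(\Psi^{p-m},FL)\,.
\end{align*}
This vanishes by \eqref{eq:vanishing}. Hence precomposition with
$\theta_{p-1}\circ\dots\circ\theta_0$ is an injective map
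\[ \Hom^0(\Theta^p,\Theta^p)\longrightarrow\Hom^0(\id_\A,\Theta^p)\,.\]
By the choice of $p$, it is also the zero map, so that $\Theta^p\simeq0$. Then
$F\simeq\Psi^pF\Theta^p\simeq0$, and Theorem \ref{thm:generation}.(1) gives
$\A=0$. This is a contradiction.
\end{proof}

\subsection{Induced t-structures}\label{subsec:tstructure}

A functor is called right t-exact if it preserves the objects in degrees at most
zero.

\begin{proposition}\label{prop:tstructure}
Consider a bounded t-structure on $\D(Y)$ for which $N$ is right t-exact. Then
$\A$ admits a bounded t-structure for which $F\colon\A\to\D(Y)$ is t-exact.
\end{proposition}

\begin{proof}
The t-structure $(\D(Y)^{\leq0},\D(Y)^{\geq0})$ extends to the t-structure
$(\Ind\D(Y)^{\leq0},\Ind\D(Y)^{\geq0})$ on $\Dqc(Y)$, see
\cite[Lem.~C.2.4.3]{SAG}. Let $(\Ind\A)^{\leq0}$ be the smallest full
subcategory of $\Ind\A$ which contains $L(\D(Y)^{\leq0})$ and is closed under
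colimits and extensions. By \cite[Prop.~1.4.4.11]{HA}, it determines a
t-structure on $\Ind\A$.

An object $M$ lies in $(\Ind\A)^{\geq1}$ if and only if
$\Hom^0(L(E),M)\simeq\Hom^0(E,F(M))$ vanishes for all $E\in\D(Y)^{\leq0}$. This
is the case if and only if $F(M)\in\Dqc(Y)^{\geq1}$. Thus $F$ is left t-exact.
The functor $FL$ is an extension of the right t-exact functors $\id$ and $N$,
and is hence right t-exact. Since $F$ preserves colimits and extensions, it
follows that $F$ is also right t-exact.

Let $a\in\A$. Then $F(\tau^{\leq0}a)\simeq\tau^{\leq0}F(a)$ lies in $\D(Y)$. By
Theorem \ref{thm:generation}.(3), we have $\tau^{\leq0}a\in\A$. The t-structure
therefore restricts to $\A$. It is bounded, because $F$ is t-exact and
conservative and the t-structure on $\D(Y)$ is bounded.
\end{proof}

\section{The anticanonical twist of a quasi-phantom}

In this section, $X$ is a Fano manifold of dimension $n\geq2$ and $Y\subset X$
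is a smooth anticanonical divisor. Note that $Y$ is ample, and hence connected.

\subsection{Recollections on spherical twists}

The functor $i^*\colon\D(X)\to\D(Y)$ is spherical, and its cotwist is a shift of
the Serre functor of $\D(X)$. Addington \cite[Section 2]{Add16} shows that the
restriction of such a spherical functor to any admissible subcategory is again
spherical. Thus $F=i^*\iota\colon\A\to\D(Y)$ is spherical for every admissible
subcategory $\A\subset\D(X)$.

\begin{definition}
The \emph{anticanonical twist} of $\A$ is the autoequivalence
$T_\A=\cof(FR\to\id_{\D(Y)})$, where $R$ is the right adjoint of $F$.
\end{definition}

The inverse of the twist of a spherical functor is the fiber of the unit
$\id\to FL$, see \cite{AL17}. In the notation of Construction \ref{constr:theta}
and Proposition \ref{prop:negative}, we thus have
\begin{equation}\label{eq:NT}
N\simeq T_\A^{-1}[1]\,,\qquad\Psi\simeq T_\A[-2]\,.
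\end{equation}

\subsection{The obstruction}

\begin{theorem}\label{thm:twist}
Let $\A\subset\D(X)$ be a quasi-phantom.
\begin{enumerate}[(1)]
\item The twist $T_\A$ acts as the identity on $H^*(Y,\mathbb{C})$.
\item There exist $y\in Y$ and $r\geq1$ such that $T_\A^r(\OO_y)$ has a non-zero
cohomology sheaf in a degree greater than $-2r$.
\item Consider a bounded t-structure on $\D(Y)$ such that every non-zero object
of the heart has non-zero Chern character. Then $T_\A^{-1}[1]$ is not right
t-exact.
\item The twist $T_\A$ is not standard.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:phantom}.(3), the results of Section \ref{sec:generation}
apply to $\A$.

The functor $FL=i^*\circ\iota\iota^L\circ i_!$ acts as zero on cohomology by
Lemma \ref{lem:phantom}.(1). Hence $T_\A^{-1}=\fib(\id\to FL)$ acts as the
identity, which shows (1).

By Proposition \ref{prop:negative} and \eqref{eq:kernels}, there exists $r\geq1$
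such that the kernel $K\in\D(Y\times Y)$ of $\Psi^r\simeq T_\A^r[-2r]$ admits a
non-zero morphism of negative degree to the sheaf $\OO_\Delta$. The top non-zero
cohomology sheaf $\mathcal{H}^q(K)$ must therefore lie in a degree $q>0$. Choose
$y\in Y$ such that $\{y\}\times Y$ meets the support of $\mathcal{H}^q(K)$. The
derived restriction of $K$ to $\{y\}\times Y$ is $\Psi^r(\OO_y)$. Its cohomology
sheaf in degree $q$ is the ordinary restriction of $\mathcal{H}^q(K)$, which is
non-zero by Nakayama's lemma. Thus $T_\A^r(\OO_y)$ has non-zero cohomology in
degree $q-2r$, showing (2).

Suppose that $T_\A^{-1}[1]\simeq N$ is right t-exact for a t-structure as in
(3). By Proposition \ref{prop:tstructure}, the non-zero category $\A$ has a
bounded t-structure for which $F$ is t-exact. Let $a$ be a non-zero object of
its heart. By Theorem \ref{thm:generation}.(1), $F(a)$ is a non-zero object of
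the heart on $\D(Y)$. Hence $i^*\ch(a)=\ch(F(a))\neq0$, contradicting Lemma
\ref{lem:phantom}.(2). This shows (3).

Finally, suppose that $T_\A$ is standard. Then $T_\A\simeq\Phi[l]$, where
$l\in\mathbb{Z}$ and $\Phi$ is t-exact for the standard t-structure. If
$l\geq2$, then $T_\A^r(\OO_y)$ is concentrated in degree $-lr\leq-2r$ for all
$y$ and $r$, contradicting (2). If $l\leq1$, then
$T_\A^{-1}[1]\simeq\Phi^{-1}[1-l]$ is right t-exact. This contradicts (3), since
a non-zero coherent sheaf has non-zero Chern character.
\end{proof}

\begin{corollary}\label{cor:stability}
Let $\A\subset\D(X)$ be a quasi-phantom and $(Z,\mathcal{P})$ a numerical
stability condition on $\D(Y)$ in the sense of \cite{Bri07}. Then there exists a
semistable object $E$ with $\phi^-(T_\A^{-1}E)<\phi(E)-1$.
\end{corollary}

\begin{proof}
Otherwise, $T_\A^{-1}[1]$ preserves $\mathcal{P}(>0)$, and is thus right t-exact
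for the bounded t-structure with heart $\mathcal{P}((0,1])$. The non-zero
objects of this heart have non-zero central charge, and hence non-zero Chern
character. This contradicts Theorem \ref{thm:twist}.(3).
\end{proof}

\begin{remark}
The proof of part (2) of Theorem \ref{thm:twist} only uses that $\A\neq0$ and
that ${}^\perp\A$ contains an object with support $X$. The latter assumption is
necessary: for $\A=\D(X)$, we have $T_\A\simeq-\otimes\OO_Y(-Y)[2]$.
\end{remark}

\subsection{Surfaces and higher dimensions}

In dimension two, we obtain another proof of Pirozhkov's theorem.

\begin{corollary}[\cite{Pir23}]
A del Pezzo surface contains no quasi-phantom.
\end{corollary}

\begin{proof}
Suppose that $\A$ is one, and choose a smooth anticanonical curve $Y$. The
object $T_\A(\OO_y)$ is indecomposable, and is thus a shift of a sheaf on the
curve $Y$. It has the class of a point by Theorem \ref{thm:twist}.(1), and is
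hence a shift of a skyscraper sheaf. By Lemma \ref{lem:standard}, the twist is
standard, contradicting Theorem \ref{thm:twist}.(4).
\end{proof}

From dimension four on, Theorem \ref{thm:twist} produces autoequivalences.

\begin{example}
The blow-up of the plane in ten very general points embeds into $\mathbb{P}^4$
as a Bordiga surface. The blow-up $X$ of $\mathbb{P}^4$ along this surface is a
Fano fourfold containing Krah's phantom, see \cite[Problem 21]{EHK26}. As the
Bordiga surface is cut out by cubics, $|-K_X|$ has no base points. The same
holds for $X\times\mathbb{P}^m$, which also contains this phantom. In every
dimension at least three, there is thus a Calabi--Yau manifold with a
non-standard spherical twist whose source is a phantom.
\end{example}

\section{Quasi-phantoms on Fano threefolds}

We now fix a Fano threefold $X$ and a quasi-phantom $\A\subset\D(X)$.

\subsection{Supports}

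\begin{theorem}\label{thm:support}
Let $Y\subset X$ be a smooth anticanonical surface which is not contained in
$\Supp\A$. Then $Y\cap\Supp\A$ contains a smooth rational curve.
\end{theorem}

\begin{proof}
The closed subset $W=Y\cap\Supp\A$ has dimension at most one. Suppose that it
contains no smooth rational curve. By adjunction on the K3 surface $Y$, every
irreducible curve $C\subset W$ then satisfies $C^2\geq0$. The same thus holds
for every effective divisor supported on $W$.

Let $y\in Y$ and $E=T_\A^{-1}(\OO_y)$. The cofiber sequence
$E\to\OO_y\to FL(\OO_y)$ shows that $E$ is supported on $W\cup\{y\}$. Let $H$ be
a non-zero cohomology sheaf of $E$. It has rank zero, and $c_1(H)$ is zero or an
effective divisor supported on $W$. Riemann--Roch and Serre duality give
\[ \dim\Ext^1(H,H)=c_1(H)^2+2\dim\Hom(H,H)\geq2\,.\]
Consider the spectral sequence
\[ E_2^{p,q}=\bigoplus_m\Ext^p(\mathcal{H}^m(E),\mathcal{H}^{m+q}(E))
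\Longrightarrow\Ext^{p+q}(E,E)\,.\]
It is concentrated in the columns $0\leq p\leq2$, so that $E_2^{1,0}$ survives.
Therefore
\[ \sum_m\dim\Ext^1(\mathcal{H}^m(E),\mathcal{H}^m(E))\leq\dim\Ext^1(E,E)
=\dim\Ext^1(\OO_y,\OO_y)=2\,.\]
Hence $E$ has a single non-zero cohomology sheaf. By Theorem
\ref{thm:twist}.(1), the Chern character of this sheaf is, up to sign, that of a
point. It is thus a skyscraper sheaf. By Lemma \ref{lem:standard}, the twist
$T_\A$ is standard, contradicting Theorem \ref{thm:twist}.(4).
\end{proof}

\begin{corollary}\label{cor:fullsupport}
Suppose that $|-K_X|$ has no base points. Then either $\Supp\A=X$, or $\Supp\A$
contains an irreducible surface $S$ with $(-K_X)\cdot S^2=-2$. In particular,
$\Supp\A=X$ if every effective divisor on $X$ is nef.
\end{corollary}

\begin{proof}
Suppose that $\Supp\A\neq X$, and let $Y\in|-K_X|$ be general. Then $Y$ is
smooth and meets the components of $\Supp\A$ of dimension at most one in finite
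sets. The anticanonical morphism is finite. By Bertini's theorem, $Y$ thus meets
each two-dimensional component $S$ in an irreducible and generically reduced
curve, whose self-intersection on $Y$ is $(-K_X)\cdot S^2$. By Theorem
\ref{thm:support}, one of these curves is a smooth rational curve, and so has
self-intersection $-2$.
\end{proof}

\subsection{Deformations}

The restriction map $\HH^*(X)\to\HH^*(\A)$ on Hochschild cohomology sends a
natural transformation $\alpha$ to $\iota^L\alpha\iota$, see \cite{Kuz15}. On
the summand $H^1(X,\mathcal{T}_X)\subset\HH^2(X)$, it describes how $\A$ varies
to first order with $X$. The following observation does not use Theorem
\ref{thm:generation}.

\begin{proposition}\label{prop:rigid}
The restriction map $H^1(X,\mathcal{T}_X)\to\HH^2(\A)$ vanishes on the image of
the multiplication
\begin{equation}\label{eq:mult}
H^0(X,\omega_X^{-1})\otimes H^1(X,\mathcal{T}_X\otimes\omega_X)
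\longrightarrow H^1(X,\mathcal{T}_X)\,.
\end{equation}
If $X$ is a complete intersection in a projective space, it vanishes
identically.
\end{proposition}

\begin{proof}
Via the Hochschild--Kostant--Rosenberg isomorphism, a class
$\alpha\in H^1(X,\mathcal{T}_X\otimes\omega_X)$ defines an element of
$\Hom^2(\id,-\otimes\omega_X)$. Its product with $s\in H^0(X,\omega_X^{-1})$ is
the composite of $\alpha$ with $s\colon-\otimes\omega_X\to\id$. The natural
transformation $\alpha\iota$ lies in
\[ \Hom^2(\iota,(-\otimes\omega_X)\circ\iota)\simeq\Hom^2(\id_\A,S_\A[-3])\,,\]
which vanishes since $\HH_*(\A)=0$. Thus $(s\alpha)\iota=0$, showing the first
assertion.

Let $X\subset\mathbb{P}$ be a complete intersection of hypersurfaces of degrees
$d_1,\dots,d_c\geq2$, with $\omega_X^{-1}\simeq\OO_X(e)$. For $\mathbb{P}^3$ and
the quadric, we have $H^1(X,\mathcal{T}_X)=0$. The remaining multidegrees are
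$(3)$ and $(2,2)$, with $e=2$, and $(4)$, $(2,3)$ and $(2,2,2)$, with $e=1$. In
each of these cases, $d_m\geq e$ for all $m$. Denote by
$\mathcal{N}=\bigoplus_m\OO_X(d_m)$ the normal bundle. By projective normality,
the multiplication
\[ H^0(\OO_X(e))\otimes H^0(\mathcal{N}(-e))\longrightarrow H^0(\mathcal{N}) \]
is surjective. The Euler sequence gives
$H^1(X,\mathcal{T}_{\mathbb{P}}|_X)=0$, so that the connecting homomorphism
$H^0(\mathcal{N})\to H^1(X,\mathcal{T}_X)$ is surjective as well. Since the
connecting homomorphisms commute with the multiplication by sections of
$\OO_X(e)$, the map \eqref{eq:mult} is surjective.
\end{proof}

\end{document}
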